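\documentclass[english,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{def*}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title{Rainbow paths in optimally coloured digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A digraph of chromatic number~$k$ contains a directed path on $k$
vertices.  Berge asked whether the path and a $k$-colouring can be
chosen so that all colours on the path are distinct.  We show that the
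number of distinct colours which can be guaranteed is at least
$\sqrt k$ and less than $2\sqrt k$.  In particular the answer to the
question, which is known to be positive for $k\le3$, is negative for
every $k\ge4$.  If the colouring is prescribed and may use any number
of colours, then the exact guarantee is $\lceil\sqrt k\rceil$.
\end{abstract}

\maketitle

\section{Introduction}
The theorem of Gallai and Roy~\cite{gallai,roy} says that every
digraph~$D$ contains a directed path on $\chi(D)$ vertices.  Its usual
proof produces a colouring and a path which meets every colour class
exactly once, but that colouring may use more than $\chi(D)$ colours.
Berge~\cite{berge} asked in 1982 whether the same can always be
achieved with an optimal colouring.  The following function measures
how much of this is true.  We call a path \emph{rainbow} if its
vertices have pairwise distinct colours.

\begin{def*}
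For $k\ge1$ let $\rho(k)$ be the largest integer such that every
digraph of chromatic number~$k$ has a $k$-colouring with a rainbow
directed path on $\rho(k)$ vertices.
\end{def*}

The question is thus whether $\rho(k)=k$.  The following is known
about it.
\begin{itemize}
\item If directions are ignored, then every $k$-colouring of a
  $k$-chromatic graph has a rainbow path on $k$ vertices.  For
  refinements see Lin~\cite{lin}.
\item For symmetric digraphs and for digraphs with a perfect
  underlying graph, every optimal colouring has a directed path as
  required~\cite{berge}.
\item Clearly $\rho(1)=1$ and $\rho(2)=2$.  Bendele and
  Rautenbach~\cite[Thm~4]{br} have shown that every orientation of a
  $3$-chromatic graph has a $3$-colouring with a rainbow directed path
  on three vertices.  Hence $\rho(3)=3$.
\item According to our recollection, a note of Meyniel~\cite{meyniel}
  answers Berge's question in the negative.  We have not been able to
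  consult that note, and we claim no novelty for the mere existence of
  a counterexample.
\end{itemize}

We determine for which $k$ the answer is positive, and we determine
$\rho(k)$ for all~$k$ up to a factor of two.  We know of no earlier
upper bound of this order of magnitude.

\begin{thm*}
For every $k\ge1$ we have
\[\sqrt k\le\rho(k)<2\sqrt k.\]
In particular, $\rho(k)=k$ if and only if $k\le3$.
\end{thm*}

The lower bound is a standard argument, recalled in
Lemma~\ref{lem:lower}.  It works for any given colouring, optimal or
not.  So the content of the theorem is that optimality and the freedom
to choose the colouring together gain less than a factor of two.  We
do not determine the best constant between $1$ and~$2$.

The upper bound holds in a stronger form, in which paths are allowed
to repeat colours.  It is proved in Section~\ref{sec:opt}.

\begin{thm*}[\ref{thm:opt}]
For every $k\ge4$ there is an acyclic digraph of chromatic number~$k$
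such that in each of its $k$-colourings every directed path meets
fewer than $2\sqrt k$ colour classes.
\end{thm*}

For $k=4$ our example has $25$ vertices.  At the price of at most two
more colours on a path, the examples can be made uniquely colourable
and of arbitrarily large girth, see Corollary~\ref{cor:girth}.

The digraphs consist of $t$ layers.  Every vertex carries a set of $s$
colours, one of which is its own.  Along an arc this set is constant
within a layer and acquires at most one new element between layers.
A directed path therefore meets at most $s+t-1$ colours.  The
difficulty is to exclude all other $k$-colourings, and it turns out
that this depends on the product of $s$ and~$t$.  In
Section~\ref{sec:ind} we prove the following theorem of
Erd\H{o}s--Ko--Rado type for the underlying graphs~$G_{k,s,t}$.

\begin{thm*}[\ref{thm:ind}]
Let $t\ge2$ and $s<k<st$.  Then the independent sets of maximum size
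in $G_{k,s,t}$ are exactly the $k$ classes of its standard colouring.
\end{thm*}

For colourings which need not be optimal we can close the gap.  In
Section~\ref{sec:arb} a second construction shows that
Lemma~\ref{lem:lower} is sharp for every value of the chromatic
number.

\begin{thm*}[\ref{thm:arb}]
For every $k\ge1$ there is an acyclic digraph of chromatic number~$k$
with a colouring in which every directed path meets at most
$\lceil\sqrt k\rceil$ colour classes.
\end{thm*}

\section{Paths and colourings in digraphs}
All graphs and digraphs are finite and have no loops.  We write
$[k]=\set{1,\dots,k}$, and $u\to v$ denotes an arc from $u$ to~$v$.
A digraph is \emph{acyclic} if it has no directed cycle.

Adjacency, independent sets, girth and the chromatic number of a
digraph are those of its underlying graph.  A \emph{colouring} is a
map from the vertex set to the positive integers which takes distinct
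values on adjacent vertices.  It is a \emph{$k$-colouring} if its
values lie in~$[k]$.  A graph of chromatic number~$k$ is
\emph{uniquely $k$-colourable} if all of its $k$-colourings induce the
same partition of the vertex set.

The next lemma is an instance of the product argument which
Chv\'atal~\cite{chvatal} and Gy\'arf\'as and Lehel~\cite{gl} used to
find monochromatic paths in arc-coloured digraphs.

\begin{lem}\label{lem:lower}
For every colouring $c$ of a digraph~$D$ there is a rainbow directed
path on at least $\sqrt{\chi(D)}$ vertices.
\end{lem}

\begin{proof}
Let $L$ be the largest number of vertices of a rainbow directed path.
For a vertex~$v$ let $p(v)$ be the largest number of vertices of a
directed path which ends in~$v$ and along which $c$ is strictly
increasing.  Define $q(v)$ in the same way for strictly decreasing
paths.  Both numbers lie in~$[L]$.

Let $u\to v$.  If $c(u)<c(v)$, then an increasing path ending in~$u$
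avoids~$v$ and can be extended by it, so $p(u)<p(v)$.  If $c(u)>c(v)$,
then likewise $q(u)<q(v)$.  The map $(p,q)$ thus separates adjacent
vertices, and $\chi(D)\le L^2$.
\end{proof}

\section{Independent sets in layered graphs}\label{sec:ind}
In this section and the next, an \emph{$s$-set} is an $s$-element
subset of~$[k]$.  We abbreviate $A\setminus\set{y}$ by $A-y$ and
$A\cup\set{x}$ by $A+x$.

\begin{defn}\label{def:g}
Let $1\le s<k$ and $t\ge2$.  The vertices of the graph $G_{k,s,t}$ are
the triples $(i,A,a)$ with $i\in[t]$, $A$ an $s$-set and $a\in A$.
Two vertices $(i,A,a)$ and $(j,B,b)$ are adjacent if $a\ne b$ and
either
\begin{enumerate}
\item $i=j$ and $A=B$, or
\item $i\ne j$ and $\abs{B\setminus A}\le1$.
\end{enumerate}
We call $i$ the \emph{layer} and $A$ the \emph{palette} of the vertex
$(i,A,a)$.  The $st$ vertices with palette~$A$ form the \emph{fibre}
over~$A$.  The \emph{standard colouring} is the $k$-colouring
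$(i,A,a)\mapsto a$.
\end{defn}

Adjacency is symmetric, because $\abs A=\abs B$.  The graph has
$N=st\binom ks$ vertices, and every class of the standard colouring
has $N/k$ elements.

\begin{thm}\label{thm:ind}
Let $t\ge2$ and $s<k\le st$, and let $I$ be an independent set of
$G_{k,s,t}$.  Then $\abs I\le N/k$.  If equality holds, then either
\begin{enumerate}
\item[(a)] $I$ is a class of the standard colouring, or
\item[(b)] $k=st$ and $I$ contains exactly one vertex of every fibre.
\end{enumerate}
\end{thm}

\begin{rem}
The graph $G_{k,1,t}$ is the categorical product $K_t\times K_k$.  Its
unique $k$-colourability for $t>k$ is a special case of a theorem of
Greenwell and Lov\'asz~\cite{greenwell}.  Palettes of size~$s$ reduce
the number of layers needed for this by a factor of~$s$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
Call an $s$-set $A$ \emph{vacant}, \emph{light} or \emph{heavy} if the
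fibre over~$A$ contains no vertex, exactly one vertex or at least two
vertices of~$I$, respectively.  Let $v$, $l$ and~$h$ be the numbers of
these sets, so that $v+l+h=\binom ks$.

Two vertices of a fibre with different last entries are adjacent.  All
vertices of~$I$ over a heavy set~$A$ therefore have the same last
entry~$a$, and there are at most $t$ of them.  We call $a$ the
\emph{owner} and $A-a$ the \emph{base} of~$A$.  We claim that
\begin{equation}\label{eq:base}
\text{every $s$-set $B\ne A$ containing the base of a heavy set $A$ is
vacant.}
\end{equation}
Indeed, let $a$ be the owner of~$A$ and consider a vertex $(j,B,b)$.
We have $\abs{B\setminus A}=1$ and $a\notin B$, so $b\ne a$.  Since
$A$ is heavy, there is an $i\ne j$ with $(i,A,a)\in I$.  This vertex
is adjacent to $(j,B,b)$, which proves~\eqref{eq:base}.

In particular, different heavy sets have different bases.  We count
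the pairs $(A,B)$ in which $A$ is heavy and $B$ is a vacant set
containing the base of~$A$.  By~\eqref{eq:base} every heavy set lies
in exactly $k-s$ pairs.  A vacant set lies in as many pairs as it
contains bases, hence in at most~$s$.  Thus
\begin{equation}\label{eq:count}
(k-s)h\le sv,
\end{equation}
or equivalently $h\le\frac sk(h+v)$.  Since $k\le st$, we obtain
\[
\abs I\le th+l\le\frac{st}k(h+v)+l\le\frac{st}k(h+v+l)=\frac Nk.
\]

Now assume $\abs I=N/k$.  Then $I$ has $t$ vertices over every heavy
set, equality holds in~\eqref{eq:count}, and $l=0$ unless $k=st$.
Equality in~\eqref{eq:count} means that
\begin{equation}\label{eq:full}
\text{every $(s-1)$-element subset of a vacant set is a base.}
\end{equation}
If $h=0$, then also $v=0$.  So all $s$-sets are light, and we are in
case~(b).

Otherwise let $A$ be a heavy set with owner~$a$.  Let $y\in A-a$ and
$x\in[k]\setminus A$.  We show that $A'=A-y+x$ is again heavy with
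owner~$a$.

The set $A-y$ is contained in the heavy set~$A$.  By~\eqref{eq:base}
it cannot be the base of any other heavy set, and it is not the base
of~$A$.  So it is not a base, and by~\eqref{eq:full} its superset~$A'$
is not vacant.  On the other hand, $A-a+x$ is vacant
by~\eqref{eq:base}, so its subset $A'-a$ is a base
by~\eqref{eq:full}.  Since $A'$ contains this base and is not vacant,
\eqref{eq:base} shows that $A'$ is the heavy set to which the base
belongs.  Its owner is therefore~$a$.

Every $s$-set containing~$a$ is reached from~$A$ by a sequence of such
exchanges.  Hence $I$ contains all vertices with last entry~$a$.
There are $N/k$ of them, so we are in case~(a).
\end{proof}

\section{Paths in optimally coloured digraphs}\label{sec:opt}

\begin{defn}\label{def:d}
The digraph $D_{k,s,t}$ is the orientation of $G_{k,s,t}$ in which an
edge between $(i,A,a)$ and $(j,B,b)$ points to the latter vertex if
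$i<j$, or if $i=j$ and $a<b$.

The digraph $D^+_{k,s,t}$ is obtained from it by adding a vertex~$z$
and the arcs
\[
(1,[s],a)\to z,\qquad z\to(j,[s],a)
\qquad\text{for $a\in[s]$ and $2\le j\le t$.}
\]
\end{defn}

Both digraphs are acyclic.  To see this, order the vertices by layer
and within a layer by last entry, and insert $z$ between the first two
layers.  The vertex~$z$ is adjacent to the whole fibre over~$[s]$.
Its only purpose is to exclude case~(b) of Theorem~\ref{thm:ind}.

\begin{thm}\label{thm:opt}
Let $k\ge4$, $n=\lceil2\sqrt k\rceil$, $s=\lfloor n/2\rfloor$ and
$t=\lceil n/2\rceil$.  Then $D^+_{k,s,t}$ has chromatic number~$k$,
and in each of its $k$-colourings every directed path meets at most
$n-1$ colour classes.
\end{thm}

We first describe the colourings of these digraphs and then their
paths.

\begin{prop}\label{prop:col}
Let $t\ge2$ and $s<k\le st$.  Then $G_{k,s,t}$ and $D^+_{k,s,t}$ have
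chromatic number~$k$.  Every $k$-colouring of $D^+_{k,s,t}$ restricts
to the standard colouring of $G_{k,s,t}$, up to a permutation of the
colours.  If $k<st$, then $G_{k,s,t}$ is itself uniquely
$k$-colourable.
\end{prop}

\begin{proof}
The standard colouring extends to $D^+_{k,s,t}$ by giving $z$ the
colour~$k$.  By Theorem~\ref{thm:ind}, fewer than $k$ independent sets
cannot cover $G_{k,s,t}$.  This proves the first statement.

By the same theorem, every class of a $k$-colouring $c$ of $G_{k,s,t}$
has exactly $N/k$ elements and is of type (a) or~(b).  Let $J$ be the
set of those $a\in[k]$ whose standard class is a class of~$c$.  If
$J=[k]$, then $c$ is the standard colouring up to a permutation.  This
is always so for $k<st$.

Assume $J\ne[k]$.  Then $k=st$, and $c$ has $k-\abs J$ classes of
type~(b).  Counting the vertices in the fibre over an $s$-set~$A$
gives
\[st=t\,\abs{A\cap J}+k-\abs J,\]
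so $\abs{A\cap J}$ does not depend on~$A$.  If there were $x\in J$, we
could take $y\in[k]\setminus J$ and an $(s-1)$-element set
$C\subseteq[k]$ avoiding $x$ and~$y$.  The sets $C+x$ and $C+y$ would
then meet~$J$ in different numbers of elements.  Hence $J=\emptyset$,
and all $k$ colours occur in every fibre.  Such a colouring cannot be
extended to~$z$.
\end{proof}

\begin{lem}\label{lem:path}
Give the vertices of $D_{k,s,t}$ their standard colours and $z$ an
arbitrary colour.  Then at most $s+t-1$ colours occur on any directed
path of $D^+_{k,s,t}$.
\end{lem}

\begin{proof}
Consider first a path which avoids~$z$ and starts in layer~$i$.  An
arc within a layer preserves the palette.  Every other arc leads to a
higher layer and adds at most one new element to the palettes seen so
far.  The union of the palettes along the path therefore has at most
$s+t-i$ elements, and it contains all colours on the path.

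Now consider a path through~$z$.  The vertices before~$z$ lie in the
first layer and so all have the palette~$[s]$.  The part after~$z$, if
there is one, starts with the palette~$[s]$ in a layer $i\ge2$.  So
the vertices other than~$z$ use at most $s+t-2$ colours.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
We have $n\ge4$, hence $s,t\ge2$.  Furthermore $s<\sqrt k+\frac12<k$
and $st=\lfloor n^2/4\rfloor\ge k$.  So Proposition~\ref{prop:col}
applies.  After a permutation of the colours, every $k$-colouring is
as in Lemma~\ref{lem:path}, and $s+t-1=n-1$.
\end{proof}

Since $n-1<2\sqrt k$, this gives $\rho(k)<2\sqrt k\le k$ for $k\ge4$.
For $k\le3$ we have $\rho(k)=k<2\sqrt k$.  Together with
Lemma~\ref{lem:lower} this proves the first theorem of the
introduction.

The graphs $G_{k,s,t}$ have many short cycles, but these are not
essential.  Call a graph~$C$ \emph{$G$-pointed} if no two
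homomorphisms $G\to C$ differ at exactly one vertex.  A theorem of
Ne\v{s}et\v{r}il and Zhu~\cite{nz} provides, for every graph~$G$ and
all $k,g\ge1$, a graph~$H$ of girth greater than~$g$ and a surjective
homomorphism $\varphi\colon H\to G$ with the following property.  If
$C$ is $G$-pointed and has at most $k$ vertices, then every
homomorphism $H\to C$ is of the form $f\circ\varphi$ for a
homomorphism $f\colon G\to C$.

\begin{cor}\label{cor:girth}
For all $k\ge3$ and $g\ge1$ there is a uniquely $k$-colourable acyclic
digraph of girth greater than~$g$ in which every directed path meets
at most $2\lfloor\sqrt k\rfloor+1$ of the $k$ colour classes.
\end{cor}

\begin{proof}
Let $s=\lfloor\sqrt k\rfloor+1$, so that $2\le s<k<s^2$.  By
Proposition~\ref{prop:col} the graph $G=G_{k,s,s}$ is uniquely
$k$-colourable.  Its colour classes have more than one element, so
$K_k$ is $G$-pointed.  Take $\varphi\colon H\to G$ as above.  The
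$k$-colourings of~$H$ are then exactly the pullbacks of those of~$G$.
Since $\varphi$ is surjective, $H$ is uniquely $k$-colourable.

Orient every edge of~$H$ in the direction of its image in $D_{k,s,s}$.
As $D_{k,s,s}$ is acyclic, so is this orientation, and $\varphi$ maps
directed paths to directed paths.  Now apply Lemma~\ref{lem:path}.
\end{proof}

\section{Paths in arbitrarily coloured digraphs}\label{sec:arb}
If the number of colours is not restricted, we can let the palettes
first grow and then shrink, and use Ramsey's theorem in place of
Theorem~\ref{thm:ind}.  This use of Ramsey's theorem is familiar from
shift graphs.  Colourings with many colours of which only few are seen
locally were studied by Erd\H{o}s, F\"uredi, Hajnal, Komj\'ath, R\"odl
and Seress~\cite{local}.

\begin{defn}
Let $m\ge L\ge1$.  For $1\le i\le j\le2L-1$ put
\[r(i)=\min\set{i,2L-i},\qquad r(i,j)=\max_{i\le h\le j}r(h).\]
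The vertices of the digraph $R_{L,m}$ are the triples $(i,A,a)$ with
$i\in[2L-1]$, $A\subseteq[m]$, $\abs A=r(i)$ and $a\in A$.  There is
an arc $(i,A,a)\to(j,B,b)$ if either
\begin{enumerate}
\item $i=j$, $A=B$ and $a<b$, or
\item $i<j$, $\abs{A\cup B}\le r(i,j)$ and $a\ne b$.
\end{enumerate}
As before we speak of layers and palettes, and the standard colouring
is $(i,A,a)\mapsto a$.
\end{defn}

The pair $(i,a)$ increases lexicographically along arcs, so $R_{L,m}$
is acyclic.

\begin{thm}\label{thm:arb}
For every $k\ge1$ there is an acyclic digraph of chromatic number~$k$
with a colouring in which every directed path meets at most
$\lceil\sqrt k\rceil$ colour classes.
\end{thm}

\begin{prop}\label{prop:ramsey}
If $m$ is sufficiently large in terms of~$L$, then
$\chi(R_{L,m})\ge L^2$.
\end{prop}

\begin{proof}
The \emph{type} of a vertex $(i,A,a)$ is the pair $(i,p)$ such that
$a$ is the $p$-th smallest element of~$A$.  There are
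$\sum_i r(i)=L^2$ types.

Suppose that $c$ is a colouring with fewer than $L^2$ colours.  For
each layer~$i$, label an $r(i)$-element set~$A$ by the list of the
colours $c(i,A,a)$ in increasing order of~$a$.  The number of labels
is bounded in terms of~$L$.  For large~$m$, one application of
Ramsey's theorem for each layer yields an $L$-element set
$M\subseteq[m]$ such that the colour of a vertex with palette
contained in~$M$ depends only on its type.  We reach a contradiction
by showing that any two distinct types $(i,p)$ and $(j,q)$ are
represented by adjacent vertices with palettes in~$M$.

If $i=j$, we use the same palette for both.  Let $i<j$ and choose
$W\subseteq M$ with $\abs W=r(i,j)$.  The function $r$ is strictly
increasing up to~$L$ and strictly decreasing from there on.  So at
least one of $r(i)$ and $r(j)$ is smaller than~$\abs W$.

Assume $r(i)<\abs W$, the other case being symmetric.  Take any vertex
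$(j,B,b)$ of type $(j,q)$ with $B\subseteq W$.  The set of the $r(i)$
smallest elements of~$W$ and the set of its $r(i)$ largest elements
have different $p$-th elements.  One of these two sets therefore gives
a vertex $(i,A,a)$ of type $(i,p)$ with $a\ne b$.  Since
$A\cup B\subseteq W$, we have $(i,A,a)\to(j,B,b)$.
\end{proof}

\begin{lem}\label{lem:nested}
In the standard colouring of $R_{L,m}$, at most $L$ colours occur on
any directed path.
\end{lem}

\begin{proof}
Consider an arc $(i,A,a)\to(j,B,b)$.  If $j\le L$, then
$r(i,j)=\abs B$ and hence $A\subseteq B$.  If $i\ge L$, then
$r(i,j)=\abs A$ and hence $B\subseteq A$.

So if a path stays in the layers up to~$L$, or stays in the layers
above~$L$, one of its palettes contains all the others.  Otherwise it
has exactly one arc $(i,A,a)\to(j,B,b)$ with $i\le L<j$.  All of its
palettes are then contained in $A\cup B$, and
$\abs{A\cup B}\le r(i,j)=L$.
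\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arb}]
Let $L=\lceil\sqrt k\rceil$.  By Proposition~\ref{prop:ramsey} there
is an~$m$ with $\chi(R_{L,m})\ge k$.  Deleting a vertex lowers the
chromatic number by at most one, so some induced subdigraph has
chromatic number exactly~$k$.  By Lemma~\ref{lem:nested} the standard
colouring restricts to a colouring of it as required.
\end{proof}

\end{document}
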